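\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Stable Singularities of Even Dimensional Improper Affine Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A15, 53D12, 58K25}
\keywords{Improper affine spheres, Monge-Amp\`ere equation, Exterior differential systems, Lagrangian and Legendrian singularities}

\begin{abstract}
Craizer, Domitrz and Rios realized the simple stable Legendrian singularities on center-chord and on special improper affine spheres, by listing polynomials for each of the types $A$, $D$, $E$. We replace the lists by one short argument, which treats both classes of spheres and makes no use of the classification. It shows that all stable Lagrangian and Legendrian singularities are realized, whether simple or not. We also include a direct proof that the two classes are the solutions of two exterior differential systems.
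\end{abstract}

\maketitle

\section{Introduction}

Improper affine spheres (IAS) are the hypersurfaces with parallel Blaschke normals. When the normal is vertical, they are locally the graphs of the solutions of the Monge-Amp\`ere equation
\begin{equation}\label{eq:MA}
\det D^2F=\text{const}\neq 0
\end{equation}
(see the survey \cite{Loftin}). These graphs often continue to wave fronts with singular points, and for surfaces there is a substantial literature on the singularities that occur (\cite{ACG}, \cite{IM}, \cite{Martinez}, \cite{Milan}).

In dimension $2n$, two classes of IAS can be written down explicitly. A \emph{center-chord} IAS comes from two Lagrangian submanifolds of $\R^{2n}$ (\cite{CLS}, \cite{CDR}), and a \emph{special} IAS comes from a holomorphic function of $n$ variables (\cite{BC}, \cite{Cortes}). Craizer, Domitrz and Rios \cite{CDR} obtained two main results about them:
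\begin{itemize}
\item[(I)] each class is the set of solutions of an exterior differential system (EDS) generated by two symplectic forms;
\item[(II)] each class realizes all simple stable Lagrangian and Legendrian singularities.
\end{itemize}
The Lagrangian center-chord case of (II) is due to Domitrz and Rios \cite[Theorem 4.1]{DR}. Both papers prove realization by going through the $A$-$D$-$E$ classification. In \cite{CDR} there are nine cases for each class, and in each case polynomials are exhibited whose versality has to be checked by computation.

Our main purpose is a proof of (II) with no cases. It rests on the observation that both classes contain a sphere with generating family
\begin{equation}\label{eq:family}
G(t,x)=f(t)+x^{(1)}\cdot\nabla g(t)-x^{(2)}\cdot t+O(|x^{(1)}|^2),\qquad t,\,x^{(1)},\,x^{(2)}\in\R^n,
\end{equation}
for \emph{arbitrary} polynomials $f$ and $g$. Such a sphere has a stable singularity when the $2n+1$ functions $1$, $t_j$, $\partial g/\partial t_j$ span the local algebra of $f$. A choice of coordinates makes $1$ and the $t_j$ as independent as possible, and a sum of $n$ powers of linear forms gives a $g$ which supplies the rest. Simplicity of the singularity plays no role, so we obtain all stable singularities (Theorem \ref{thm:main}). To our knowledge, the non-simple ones had not been realized before. We use no result of \cite{CDR} or \cite{DR}, and from singularity theory we need only the textbook facts collected in Theorem \ref{thm:AGV}.

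Several ingredients have earlier sources. The generating functions of Section \ref{sec:classes} are those of \cite{CDR}, and the use of nondegenerate variables to produce extra monomials can be seen in the examples of \cite{CDR} and \cite{DR}. Formula \eqref{eq:family} comes from solving a Cauchy problem. Cauchy and Bj\"orling problems for IAS are studied in \cite{ACG} and \cite{Milan} for $n=1$, and with particular data in \cite{CDR2} for all $n$. The spanning property of powers of linear forms is classical (see \cite[Chapter 5]{Pinkus}).

We also prove (I), without claiming a new idea for it. The special case is essentially Hitchin's \cite[Proposition 1 and Section 4, Remark 1]{Hitchin}, and the center-chord case is its real analogue.

The plan is the following. Section \ref{sec:symp} sets up the symplectic notation and Section \ref{sec:classes} recalls the two classes. Section \ref{sec:EDS} proves (I). Section \ref{sec:sing}, which does not depend on Section \ref{sec:EDS}, proves the realization theorem and gives examples.

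\section{Symplectic description of IAS}\label{sec:symp}

Write $x=(x^{(1)},x^{(2)})$ and $y=(y^{(1)},y^{(2)})$ for points of $\R^n\times\R^n$, and let $\omega=dx^{(1)}\wedge dx^{(2)}$, with summation over the $n$ components understood. We equip $\R^{4n+1}\ni(x,y,z)$ and $\R^{4n}\ni(x,y)$ with the contact and symplectic forms
$$
\theta=dz-y^{(2)}\cdot dx^{(1)}+y^{(1)}\cdot dx^{(2)},\qquad
\Omega=dx^{(1)}\wedge dy^{(2)}+dy^{(1)}\wedge dx^{(2)}.
$$
Since $d\theta=\Omega$, a Lagrangian immersion $L=(x,y)$ of a simply connected domain $U\subset\R^{2n}$ lifts to a Legendrian immersion $(x,y,z)$, with $z$ unique up to a constant. Its \emph{Lagrangian map} is $x:U\to\R^{2n}$ and its \emph{Legendrian map} is $(x,z):U\to\R^{2n+1}$.

A point of $U$ is \emph{regular} if $Dx$ is invertible there. Near such a point $z=F(x)$ with $\nabla F=(y^{(2)},-y^{(1)})$, and hence
\begin{equation}\label{eq:det}
\det D^2F=\det Dy/\det Dx .
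\end{equation}
If this quotient is a nonzero constant, we regard $L$ as an IAS with singularities.

Any function $S(s,t)$ of $s,t\in\R^n$ is the \emph{generating function} of an immersion
\begin{equation}\label{eq:LS}
x=(s,S_t),\qquad y=(t,S_s),\qquad z=S-t\cdot S_t .
\end{equation}
This immersion is Legendrian, because $dz=S_s\cdot ds-t\cdot dS_t$. Its regular points are those where $\det S_{tt}\neq0$.

\section{Center-chord and special improper affine spheres}\label{sec:classes}

\subsection{Center-chord IAS}
Given Lagrangian submanifolds $\Lambda_+,\Lambda_-$ of $(\R^{2n},\omega)$, the associated center-chord IAS is
$$
\{(x,y):\ x+y\in\Lambda_+,\ x-y\in\Lambda_-\}.
$$
It is Lagrangian because $2\Omega=(x+y)^*\omega-(x-y)^*\omega$. We have $dy=dx$ along the first factor of $\Lambda_+\times\Lambda_-$ and $dy=-dx$ along the second, so \eqref{eq:det} equals $(-1)^n$. When $\Lambda_\pm$ is the graph of $dS^\pm$, this IAS is given by \eqref{eq:LS} with
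\begin{equation}\label{eq:cc}
S(s,t)=\tfrac12\left(S^+(s+t)-S^-(s-t)\right),
\end{equation}
since then $x\pm y=(s\pm t,\,dS^\pm(s\pm t))$.

\subsection{Special IAS}
Given a holomorphic function $H$ of $w=s+it\in\C^n$, the associated special IAS is given by \eqref{eq:LS} with
\begin{equation}\label{eq:sp}
S(s,t)=\operatorname{Im}H(s+it).
\end{equation}
By the Cauchy-Riemann equations, this means that $x+iy=(w,dH(w))$. Thus $y_s=-x_t$ and $y_t=x_s$, so \eqref{eq:det} equals $1$.

The choice of linear symplectic coordinates on $\R^{2n}$ is not part of this notion. A linear symplectic map, applied to $x$ and $y$ simultaneously, preserves $\theta$ and moves the hypersurface by a unimodular linear map. The image of a special IAS under such a map is again called special.

\section{The two classes as solutions of Exterior Differential Systems}\label{sec:EDS}

Following \cite{CDR}, we consider the systems $\mathcal E_1=\{\Omega,\Omega_1\}$ and $\mathcal E_2=\{\Omega,\Omega_2\}$, where
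$$
\Omega_1=x^*\omega+y^*\omega,\qquad \Omega_2=x^*\omega-y^*\omega .
$$
A solution is an immersion $L=(x,y)$ of a $2n$-dimensional domain on which both forms of the system vanish. We do not require it to be regular. As in \cite{CDR}, the identification of solutions with spheres is local and up to reparameterization.

\begin{theorem}\label{thm:EDS}
An immersion solves $\mathcal E_1$ if and only if it is locally a center-chord IAS. It solves $\mathcal E_2$ if and only if it is locally a special IAS.
\end{theorem}

\begin{proof}
Let $\omega_\C$ be the complex bilinear extension of $\omega$ to $\C^{2n}$. Expanding the left hand sides gives
$$
(x\pm y)^*\omega=\Omega_1\pm\Omega,\qquad (x+iy)^*\omega_\C=\Omega_2+i\,\Omega .
$$
Hence center-chord IAS solve $\mathcal E_1$ and special IAS solve $\mathcal E_2$.

Conversely, let $L$ solve $\mathcal E_1$. The differentials of $x+y$ and $x-y$ have isotropic images, so their ranks are at most $n$. The two ranks add up to at least $2n$, as $L$ is an immersion. Both maps therefore have constant rank $n$, and their local images $\Lambda_\pm$ are Lagrangian submanifolds. The immersion $(x+y,x-y)$ into $\Lambda_+\times\Lambda_-$ is a local diffeomorphism, so $L$ is locally center-chord.

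Now let $L$ solve $\mathcal E_2$, and let $T\subset\C^{2n}$ be a tangent space of the immersion $x+iy$. The form $\omega_\C$ vanishes on $T$, hence on $T+iT$, which must then have complex dimension at most $n$. Since $\dim_\R T=2n$, we get $T=T+iT$. So every tangent space is a complex Lagrangian subspace.

Fix one of them, $T$, and denote its vectors by $(a,b)\in\C^n\times\C^n$. We choose coordinates as in \cite[\S41]{Arnold}. Take $I\subset\{1,\dots,n\}$ such that the $a_j$, $j\in I$, are coordinates on the projection of $T$ to the first factor. Suppose that $(a,b)\in T$ has $a_j=0$ for $j\in I$ and $b_j=0$ for $j\notin I$. Then $a=0$, and isotropy gives $\sum_{j\in I}a'_jb_j=0$ for all $(a',b')\in T$, so $b=0$. Consequently, after the real symplectic change $(a_j,b_j)\mapsto(b_j,-a_j)$ for $j\notin I$, the space $T$ projects isomorphically onto the first factor.

The image of $x+iy$ is now locally a graph $\{(w,\varphi(w))\}$. Its tangent spaces are complex, so $\varphi$ is holomorphic. They are Lagrangian, so $\varphi\cdot dw$ is closed. Thus $\varphi=dH$ locally, and $L$ is special.
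\end{proof}

\section{Stable Lagrangian and Legendrian singularities of IAS}\label{sec:sing}

\subsection{Generating families and stability}

A \emph{generating family} is a function germ $G(t,x)$ at $0\in\R^k\times\R^{2n}$ such that, at the origin, $G=0$, $G_t=0$ and the matrix $(G_{tt},G_{tx})$ has rank $k$. It defines the Legendrian germ
$$
\{(x,y,z):\ \exists\, t,\ \ G_t=0,\ \ y^{(2)}=G_{x^{(1)}},\ \ y^{(1)}=-G_{x^{(2)}},\ \ z=G\},
$$
and with it a Lagrangian and a Legendrian map germ. We call $f=G(\cdot,0)$ the \emph{central function} of $G$. If $S$ and $S_t$ vanish at the origin, the germ of \eqref{eq:LS} at the origin has the generating family
\begin{equation}\label{eq:G}
G(t,x)=S(x^{(1)},t)-x^{(2)}\cdot t .
\end{equation}

To treat both kinds of maps at once, we fix the following conventions. Let $C^\infty_k$ be the ring of smooth germs at $0\in\R^k$, with maximal ideal $\mathfrak m$.
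\begin{itemize}
\item In the Lagrangian case, $Q(f)=C^\infty_k/\langle \partial f/\partial t\rangle$. The functions \emph{equivalent} to $f$ are the $f\circ\phi$, with $\phi$ a diffeomorphism germ fixing $0$.
\item In the Legendrian case, $Q(f)=C^\infty_k/\langle f,\partial f/\partial t\rangle$. The functions \emph{equivalent} to $f$ are the $u\cdot(f\circ\phi)$, with $u(0)\ne0$.
\end{itemize}
Two functions are \emph{stably equivalent} if they become equivalent after adding nondegenerate quadratic forms in new variables. Equivalence and stability of map germs are meant in the Lagrangian or the Legendrian sense, according to the case.

\begin{theorem}[\cite{AGV}, \cite{Mather}]\label{thm:AGV}
The following hold for germs of Lagrangian maps to $\R^{2n}$, and for germs of Legendrian maps to $\R^{2n+1}$.
\begin{enumerate}
\item[(a)] Every germ is equivalent to one defined by a generating family with central function in $\mathfrak m^3$.
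\item[(b)] The germ defined by $G$ is stable if and only if $1$ and the $2n$ functions $G_{x_i}(\cdot,0)$ span $Q(f)$ over $\R$.
\item[(c)] Two stable germs with stably equivalent central functions are equivalent.
\item[(d)] If $\dim Q(f)<\infty$, then $f$ is equivalent to its Taylor polynomial of any sufficiently high order.
\end{enumerate}
\end{theorem}

For (a) and (b), see \cite[Chapters 19--21]{AGV}. Statement (c) is the uniqueness of versal deformations with a given number of parameters \cite[Chapter 8]{AGV}, translated to map germs as in those chapters. Statement (d) is finite determinacy \cite{Mather}.

\subsection{Realization of stable singularities}

\begin{theorem}\label{thm:main}
Let $n\geq1$. Every stable germ of a Lagrangian map to $\R^{2n}$, and every stable germ of a Legendrian map to $\R^{2n+1}$, is realized up to equivalence by a center-chord IAS and also by a special IAS. The functions $S^\pm$ and $H$ can be taken to be polynomials.
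\end{theorem}

Statement (II) of the Introduction is the case of simple germs. The proof needs two lemmas, and the first is the only place where the two classes enter.

\begin{lemma}\label{lem:cauchy}
For any real polynomials $f,g$ on $\R^n$, there is a polynomial $S$ of the form \eqref{eq:cc}, and also one of the form \eqref{eq:sp}, such that
$$
S(s,t)=f(t)+s\cdot\nabla g(t)+O(|s|^2).
$$
\end{lemma}

\begin{proof}
Take $S^+(v)=(g+f)(v)$, $S^-(v)=(g-f)(-v)$ and $H(w)=(if-g)(-iw)$. The resulting functions are
$$
\tfrac12\big((f+g)(t+s)+(f-g)(t-s)\big)\qquad\text{and}\qquad \operatorname{Im}\big((if-g)(t-is)\big).
$$
Expanding each to first order in $s$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $Q$ be a quotient of $\R[t_1,\dots,t_n]$ and $W\subset Q$ a linear subspace of codimension at most $n$. Then there is a polynomial $g$ whose $n$ partial derivatives, together with $W$, span $Q$.
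\end{lemma}

\begin{proof}
We choose, one at a time, linearly independent linear forms $\ell_1,\dots,\ell_n$ and exponents $d_1,\dots,d_n$. Put $W_j=W+\operatorname{span}(\ell_1^{d_1},\dots,\ell_j^{d_j})\subset Q$, with $W_0=W$.

If $W_{j-1}=Q$, any $\ell_j$ independent of the earlier forms and any $d_j$ will do. Otherwise, take a linear functional $\lambda\ne0$ on $Q$ vanishing on $W_{j-1}$. It is nonzero on some monomial, of degree $d$ say. Then
$$
a\longmapsto\lambda\big((a\cdot t)^d\big)=\sum_{|\alpha|=d}\frac{d!}{\alpha!}\,\lambda(t^\alpha)\,a^\alpha
$$
is a nonzero polynomial on $\R^n$, so it cannot vanish on the whole complement of a proper subspace. Hence there is a form $\ell_j=a\cdot t$, independent of $\ell_1,\dots,\ell_{j-1}$, with $\ell_j^{d}\notin W_{j-1}$. Set $d_j=d$.

The codimension of $W_j$ drops at each step until it is zero, so $W_n=Q$. Let
$$
g=\sum_{j=1}^n\frac{\ell_j^{\,d_j+1}}{d_j+1},\qquad\text{so that}\qquad dg=\sum_{j=1}^n\ell_j^{\,d_j}\,d\ell_j .
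$$
Since the $d\ell_j$ form a basis, the partial derivatives of $g$ have the same span as the powers $\ell_j^{d_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:AGV}(a), (b) and (d), we may assume that the given germ has a central function equivalent to a polynomial $f_0(t_1,\dots,t_c)\in\mathfrak m^3$, with
$$
\mu:=\dim Q(f_0)\le 2n+1 .
$$
Modulo $\mathfrak m^3$, the ideal defining $Q(f_0)$ is spanned by $c$ quadratic forms. Counting monomials of degree at most two, we get $\mu\geq 1+c(c+1)/2$. Since $(n+1)(n+2)/2>2n$, it follows that $c\le n$.

The same ideal lies in $\mathfrak m^2$, so $Q(f_0)$ has a basis of monomials $1,e_1,\dots,e_{\mu-1}$ in $t_1,\dots,t_c$ with $e_j=t_j$ for $j\le c$. Put $e_j=0$ for $j\geq\mu$, and define
\begin{equation}\label{eq:f}
f(t_1,\dots,t_n)=f_0(t_1,\dots,t_c)+\sum_{j=c+1}^n(t_j-e_j)^2 .
\end{equation}
Taking $t_j-e_j$, for $j>c$, as new coordinates, we see that $f$ is stably equivalent to $f_0$, and that $t_j\mapsto e_j$ ($1\leq j\leq n$) induces an isomorphism $Q(f)\cong Q(f_0)$. Thus the span $W$ of $1,t_1,\dots,t_n$ in $Q(f)$ has dimension $\min(\mu,n+1)$, and so has codimension at most $n$.

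The algebra $Q(f)$ is spanned by polynomials, so Lemma \ref{lem:grad} gives a polynomial $g$ such that
$$
1,\ t_1,\dots,t_n,\ \frac{\partial g}{\partial t_1},\dots,\frac{\partial g}{\partial t_n}\qquad\text{span } Q(f).
$$
Apply Lemma \ref{lem:cauchy} to $f$ and $g$, in either class. By \eqref{eq:G}, the resulting IAS has a generating family of the form \eqref{eq:family}. Its central function is $f$, and at $x=0$ we have $G_{x^{(1)}}=\nabla g$ and $G_{x^{(2)}}=-t$. By Theorem \ref{thm:AGV}(b) its germ is stable, and by (c) it is equivalent to the given germ.
\end{proof}

\begin{remark}
These spheres are regular on an open dense set, so they do carry solutions of \eqref{eq:MA}. Indeed, $\det S_{tt}$ is a polynomial which restricts to $\det D^2f$ on $s=0$. As $\dim Q(f)<\infty$, the origin is an isolated complex critical point of $f$. (In the Legendrian case, recall that $f$ vanishes on the germ of its complex critical set.) So $\nabla f$ is a finite holomorphic map germ, and its Jacobian $\det D^2f$ is not identically zero.
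\end{remark}

\subsection{Examples}

The following examples are not needed for the proof. Each pair $(f,g)$ gives a center-chord and a special IAS through Lemma \ref{lem:cauchy}, and serves for both the Lagrangian and the Legendrian map.

\begin{example}
For $A_k$ with $2\le k\le 2n+1$, take
$$
f=\pm t_1^{k+1}+\sum_{j=2}^n(t_j-t_1^j)^2,\qquad g=\sum_{j=1}^n t_j\,t_1^{n+j}.
$$
In $Q(f)\cong\R[t_1]/\langle t_1^k\rangle$ we have $t_j=t_1^j$, and $\partial g/\partial t_j$ is a nonzero multiple of $t_1^{n+j}$ plus higher powers of $t_1$. Together with $1$, these elements span $Q(f)$.
\end{example}

\begin{example}
The non-simple singularities $P_8$ occur for $n=4$. For $a^3\neq-27$, take
$$
f=t_1^3+t_2^3+t_3^3+a\,t_1t_2t_3+(t_4-t_1t_2t_3)^2,\qquad g=t_1t_2t_3 .
$$
The eight square-free monomials in $t_1,t_2,t_3$ form a basis of $Q(f)$. They are the classes of $1,t_1,\dots,t_4$ and of the three nonzero partial derivatives of $g$.
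\end{example}

\end{document}
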